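\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}

\title{Reconstruction of graph colourings near the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can the coloured subgraphs of a graph be if their multiset, the deck, is to determine a uniformly random $r$-colouring of its vertices? We show that, for grids and for random graphs, the bound obtained by counting decks is close to the truth.

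For the $d$-dimensional $n$-grid, $d\geq 2$, and the deck of its $k$-subgrids, we prove that the threshold is $n^d=\Theta(r^{k^d})$, with explicit constants. In particular, with high probability the colouring is reconstructible if $k^d\geq d\log_r n+1$ and is not reconstructible if $k^d\leq d\log_r n-2$. The best earlier bounds on $k^d$, due to Demidovich, Panichkin and Zhukovskii, differ by a term of order $(\log n)^{1-1/d}$.

For colourings of $G(n,1/2)$, we show that the least sufficient size of subgraphs is $\sqrt{2\log_2 n}+\frac12\log_2\log_2 n+O(1)$. We also show that $G(n,1/2)$ itself is determined by its induced subgraphs on $(2\sqrt2+o(1))\sqrt{\log_2 n}$ vertices, which is optimal up to a factor of $\sqrt2$. In both problems the previous upper bound was $2\log_2 n+O(1)$.
\end{abstract}

\section{Introduction}

Shotgun assembly problems ask whether a structure is determined by the multiset of its small pieces. They originate in DNA sequencing~\cite{AMRW,DFS}, are related to the graph reconstruction conjecture~\cite{Kelly}, and were given a general framework by Mossel and Ross~\cite{MR}.

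We work in the setting of Demidovich, Panichkin and Zhukovskii~\cite{DPZ}. The vertices of a graph $G$ receive independent uniformly random colours from $[r]=\{1,\ldots,r\}$, where $r\geq2$ is fixed. We observe a multiset of coloured induced subgraphs, called a {\it deck}, whose elements are {\it cards}. The colouring is {\it reconstructible} if no other colouring of $G$ has the same deck.

\begin{question}
How large must the cards be for the colouring to be reconstructible with high probability\footnote{That is, with probability tending to 1 as $n\to\infty$; we abbreviate this to `whp'.}?
\end{question}

An obvious necessary condition is that there are about as many decks as colourings. We show that this condition is nearly sufficient for grids and random graphs, and thereby improve each of the three main theorems of~\cite{DPZ}.

\subsection{Grids}

Let $H_n^d$ be the grid on $[n]^d$. Put $Q=\{0,\ldots,k-1\}^d$ and $\Lambda=[n-k+1]^d$, and call the elements of $\Lambda$ {\it positions}. The card of a colouring $C$ at a position $x$ is the map $C_x:Q\to[r]$ given by $C_x(q)=C(x+q)$, and the deck is the multiset of all $C_x$. Thus, as in the earlier works, the orientation of a card is observed.

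The case $d=1$ was settled in~\cite{AMRW,DFS}. For $d\geq2$, Ding and Liu~\cite{DL} proved that the threshold for $k$ is asymptotic to $k_{\mathrm{th}}=(d\log_r n)^{1/d}$. Narayanan and Yap~\cite{NP} proved two-point concentration for $d=r=2$. Their colouring is whp reconstructible when $kn^2/2^{k^2-k}\to0$, and whp not reconstructible when $n^2/2^{k^2}\to\infty$. For all $d,r\geq 2$, it is shown in~\cite[Theorem 1.1]{DPZ} that whp the colouring is not reconstructible if $k\leq k_{\mathrm{th}}-\varepsilon$, and is reconstructible if $k\geq k_{\mathrm{th}}+1/d+\varepsilon$. To our knowledge these bounds have not been improved; see~\cite{GGJ} for a recent account.

In terms of the average multiplicity of a card,
$$
\lambda=n^d/r^{k^d},
$$
all known positive results require $\lambda\leq r^{-k^{d-1}}$. Under this condition a typical card has essentially only one possible neighbour on each side. We prove that reconstruction remains possible up to constant $\lambda$, where a typical card has $\Theta(r^{k^{d-1}})$ possible neighbours on each side.

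Let $Z$ be a Poisson random variable with mean $t>0$, and let $\Ent(Z)$ be its entropy in nats. Set
$$
\varphi(t)=\E\ln\frac{Z+1}{t},\qquad \psi(t)=\frac{\Ent(Z)}{t}.
$$
Differentiation gives $\psi(t)=\frac1t\int_0^t\varphi$ and $\varphi'(t)=\E\ln\frac{Z+2}{Z+1}-\frac1t<0$. Also, $\ln(1/t)<\varphi(t)<\ln(1+1/t)$. Hence there are unique $\alpha_r<\beta_r$ such that
$$
\varphi(\alpha_r)=\psi(\beta_r)=\ln r .
$$
The same inequalities give $\frac1r<\alpha_r<\frac1{r-1}$ and $\beta_r<4$, and show that $r\beta_r\to e$ as $r\to\infty$. Numerically, $\alpha_2\approx0.807$ and $\beta_2\approx2.704$.

\begin{theorem}\label{th:grids}
Let $d\geq2$, $r\geq2$ and $\varepsilon>0$ be fixed.
\begin{enumerate}
\item If $n^d\geq(\beta_r+\varepsilon)r^{k^d}$, then whp the random $r$-colouring of $H_n^d$ is not reconstructible.
\item If $n^d\leq(\alpha_r-\varepsilon)r^{k^d}$, then whp the random $r$-colouring of $H_n^d$ is reconstructible.
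\end{enumerate}
\end{theorem}

In particular, $k^d\geq d\log_r n+1$ is sufficient and $k^d\leq d\log_r n-2$ is not. So the gap $1/d$ between the bounds on $k$ shrinks to $O(k^{1-d})$. For every $k$, the values of $n$ left undecided form an interval whose endpoints have a bounded ratio. Consequently, the least sufficient $k$ is concentrated on {\it one} point for all $n$ outside a set of logarithmic density zero. We do not close the gap between $\alpha_r$ and $\beta_r$, and, unlike~\cite{DL,NP,DPZ}, we do not give an efficient algorithm.

\paragraph{Proof strategy.}
The first part refines the counting argument of~\cite{NP,DPZ}. For the second part, we do not assemble the grid card by card, but compare two typical colourings $C,C'$ with the same deck. Let $R=20k$, and let $|\cdot|$ denote the $\ell_\infty$-norm. The {\it view} of a position $x$ in $C$ is the array $(C_{x+w})_{|w|\leq R}$, with a blank wherever $x+w\notin\Lambda$. Call $x$ {\it regular} if its view in $C$ is also the view of some position in $C'$.

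\begin{lemma}\label{lm:approx}
Suppose that $k<k_{\mathrm{th}}+1$ and that $\lambda$ tends to a limit in $[0,\alpha_r)$. There exist $c>0$ and a set $\cT_1$ of $(1-o(1))r^{n^d}$ colourings such that, whenever $C,C'\in\cT_1$ have the same deck, at most $|\Lambda|^{1-c}$ positions are irregular.
\end{lemma}

We prove this in Section~\ref{sc:approx} by a first moment bound over all ways of building a large window from pieces of $C'$. Windows were used in this manner for random jigsaws, notably by Martinsson~\cite{Mart}. Here the pieces overlap heavily, and for $\lambda>1/r$ we must also exploit the fact that the cards of a true window have larger multiplicities than those of a false one. In Section~\ref{sc:upper} we show that a small non-empty set of irregular positions would force too many repeated subgrids. Comparing typical objects only, first approximately and then exactly, is also the scheme used by Chen~\cite{Chen} for shotgun assembly of random graphs.

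\subsection{Random graphs}

The {\it full $k$-deck} of a (coloured) graph consists of all its induced $k$-vertex subgraphs, taken up to isomorphism. By~\cite[Theorem 1.3]{DPZ}, whp the random colouring of $G(n,1/2)$ is reconstructible from the full $k$-deck if $k\geq2\log_2n+8$, and is not if $k\leq\sqrt{2\log_2 n}$. It is asked there whether a sharp threshold exists. It does, and we locate it up to an additive constant. Let $s_0=s_0(n)$ be the least $s$ such that $2^{\binom s2}/s!\geq n$. By Stirling's formula,
$$
s_0=\sqrt{2\log_2 n}+\tfrac12\log_2\log_2 n+O(1).
$$

\begin{theorem}\label{th:colour}
Let $r\geq2$ be fixed.
\begin{enumerate}
\item If $k\leq s_0-2-\lceil\log_2r\rceil$, then whp the random $r$-colouring of $G(n,1/2)$ is not reconstructible from its full $k$-deck.
\item If $s_0+1\leq k\leq n$, then whp every colouring of $G(n,1/2)$ is reconstructible from its full $k$-deck.
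\end{enumerate}
\end{theorem}

\paragraph{Proof strategy.}
The argument of~\cite{DPZ} finds a subgraph that occurs only once, which requires cards of logarithmic size. We use linear algebra instead. Given a graph $G$ on $[n]$, let $\chi_{uv}=1$ if $u,v$ are adjacent, and $\chi_{uv}=-1$ otherwise. For a graph $H$ on $[s]$, define $f_H\in\mathbb{R}^n$ by
$$
f_H(v)=\sum_{\phi}\prod_{ij\in E(H)}\chi_{\phi(i)\phi(j)},
$$
where $\phi$ runs over the injections $[s]\to[n]$ with $\phi(1)=v$. These are rooted versions of the signed subgraph counts studied by Janson~\cite{Janson}. The deck reveals the sum of $f_H$ over each colour class, so the following lemma is all we need.

\begin{lemma}\label{lm:span}
Let $s=s_0+1$ and $G\sim G(n,1/2)$. Whp the vectors $f_H$, over all graphs $H$ on $[s]$, span $\mathbb{R}^n$.
\end{lemma}

\subsection{Graph reconstruction}

By~\cite[Theorem 1.5]{DPZ}, whp $G(n,1/2)$ is determined up to isomorphism by its full $k$-deck if $k\geq2\log_2n+11$, and is not if $k\leq2\sqrt{\log_2n}$. The upper bound sharpened an unpublished bound $(2+\varepsilon)\log_2n$ of Pikhurko. We show that the lower bound has the right order.

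\begin{theorem}\label{th:graph}
If $2s_0+4\leq k\leq n$, then whp $G(n,1/2)$ is reconstructible from its full $k$-deck. Thus, whp the least sufficient $k$ lies between $2\sqrt{\log_2n}$ and $(2\sqrt2+o(1))\sqrt{\log_2n}$.
\end{theorem}

\paragraph{Proof strategy.}
Cards of twice the size reveal the inner products of the vectors $f_H$. By Lemma~\ref{lm:span}, they determine the adjacency matrix up to an orthogonal transformation, which turns out to be a signed permutation. Passing from counts of glued graphs to orthogonal maps is a familiar step in the theory of homomorphism counts~\cite{Lovasz,GRS}.

\section{Proof of Theorem~\ref{th:grids}}

Put $N=|\Lambda|$ and $M=r^{k^d}$. For a map $\tau:Q\to[r]$, let $X(\tau)$ be its multiplicity in the deck. An {\it $a$-cube} is a translate of $[a]^d$, distances are measured in $\ell_\infty$, and $n$ is always large enough. Passing to subsequences, we assume that $\lambda\to\lambda_*\in[0,\infty]$. When $\lambda_*$ is finite, $Z$ denotes a Poisson variable with mean $\lambda_*$.

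We use two tools. First, let $S_1,\ldots,S_h\subset[n]^d$ be disjoint, and let $w_1,\ldots,w_h$ be non-zero vectors of the same lexicographic sign with $S_i+w_i\subset[n]^d$. Exposing the colours in the lexicographic order, or in its reverse, gives
\begin{equation}\label{eq:copy}
\mathbb{P}\bigl(C(v)=C(v+w_i)\text{ for all }i\text{ and all }v\in S_i\bigr)=r^{-\sum_i|S_i|}.
\end{equation}
Second, we use the Chen--Stein bound~\cite[Theorem 2]{AGG}. Let $(I_a)$ be a finite family of indicators such that each $I_a$ is independent of $(I_b)_{b\notin B_a}$, where $a\in B_a$. Then $(I_a)$ is within total variation distance $O(\Delta)$ of a family of independent Poisson variables with the same means, where
$$
\Delta=\sum_a\sum_{b\in B_a}\E I_a\,\E I_b+\sum_a\sum_{b\in B_a\setminus\{a\}}\E I_aI_b .
$$

\subsection{Lower bound}

It suffices to find $o(r^{n^d})$ decks among which the deck of $C$ lies whp, since each deck accounts for at most one reconstructible colouring. If $\lambda_*=\infty$, there are at most $\binom{N+M}{M}=e^{o(N)}$ decks in total. So let $\beta_r<\lambda_*<\infty$, which means that $\Ent(Z)<\lambda_*\ln r$.

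For every $\tau$, apply the Chen--Stein bound to the indicators of the events $C_y=\tau$, with $B_y=\{y':|y-y'|<k\}$. By~\eqref{eq:copy}, the average of $\Delta$ over $\tau$ is at most $2N(2k)^dM^{-2}=o(1)$. Hence, for a uniformly random $\tau$ independent of $C$, the variable $X(\tau)$ converges to $Z$ in distribution. It is uniformly integrable, because its mean $N/M$ tends to $\lambda_*$.

Fix $\eta>0$ so small that $K:=\Ent(Z)-2\ln(1-\eta)<\lambda_*\ln r$, and put
$$
g(j)=-\ln\bigl((1-\eta)\mathbb{P}(Z=j)+\eta2^{-j-1}\bigr),\qquad j\geq0.
$$
The function $g$ is Lipschitz, so $M^{-1}\E\sum_\tau g(X(\tau))\to\E g(Z)\leq\Ent(Z)-\ln(1-\eta)$. Recolouring one vertex changes $\sum_\tau g(X(\tau))$ by $O(k^d)$. By the Efron--Stein inequality, this sum has variance $O(n^dk^{2d})=o(M^2)$, so whp it is at most $KM$. Since $\sum_je^{-g(j)}=1$, at most $e^{KM}=o(r^{n^d})$ vectors $(X(\tau))_\tau$ satisfy this inequality. This proves the first part.

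\subsection{Proof of Lemma~\ref{lm:approx}}\label{sc:approx}

The assumptions imply $N=M^{1+o(1)}$. Let $\mu=\E\ln(1+Z)$. If $\lambda_*>0$, then $\mu-\ln(r\lambda_*)=\varphi(\lambda_*)-\ln r>0$. Thus, whether or not $\lambda_*=0$, there is a constant $\gamma\in(0,1/10)$ such that
\begin{equation}\label{eq:gamma}
\ln(rN/M)\leq\mu-5\gamma.
\end{equation}
Since $-\theta^{-1}\ln\E(1+Z)^{-\theta}\to\mu$ as $\theta\to0$, we may fix $\theta\in(0,1)$ with
\begin{equation}\label{eq:theta}
\E(1+Z)^{-\theta}\leq e^{-\theta(\mu-\gamma/2)}.
\end{equation}
Put $\eta=\theta\gamma/3$, and let $\delta\in(0,\frac1{6d})$ be small enough in terms of $d,r,\eta$. Set $L=\lfloor N^\delta\rfloor$ and $\Omega=[L]^d$.

\subsubsection{Patches and covers}

For $P\subset\mathbb{Z}^d$, write $V(P)=P+Q$. A {\it patch} is a non-empty set $P\subset\Omega$ that contains every $x\in\mathbb{Z}^d$ with $x+Q\subset V(P)$. Its {\it excess} is
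$$
\ex(P)=|V(P)|-|P|-k^d+1.
$$
Single points are patches of excess zero.

\begin{claim}\label{cl:patches}
A patch of diameter $D$ has excess at least $\frac12k^{d-1}\min\{D,k\}$. Moreover, uniformly in $x\in\Omega$, the sum of $e^{-\eta\,\ex(P)}$ over all patches $P\ni x$ with $|P|\geq2$ is $o(1)$.
\end{claim}

\begin{proof}
Assume that the diameter is attained in the first coordinate. Obtain $V(P)$ from $P$ by adding the segments $\{0,\ldots,k-1\}\be_i$ for $i=1,\ldots,d$ in turn. At step $i$, every line in direction $\be_i$ that meets the current set gains at least $k-1$ points. There are at least $k^{i-1}$ such lines, and for $i=d$ there are at least $k^{d-1}+k^{d-2}\min\{D,k\}$. Summing gives the first assertion.

By definition, if a patch contains $x$ and $x+j\be_1$, where $0<j\leq k$, then it contains all points between them. So, within a cube of side at most $k$, it meets every line in direction $\be_1$ in an interval. Hence the number of patches that contain $x$ and have diameter $D\in[1,k-1]$ is at most
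$$
k^d(k^2)^{(D+1)^{d-1}}=\exp\bigl(o(Dk^{d-1})\bigr).
$$
By the first assertion, these patches contribute $o(1)$ in total.

Now let $D\geq k$. Then $|V(P)|-|P|\leq\ex(P)+k^d\leq3\,\ex(P)$. Call $x\in P$ a left (right) {\it end} if $x-\be_1\notin P$ (respectively, $x+\be_1\notin P$). The left and right ends determine $P$. Partition $\mathbb{Z}^d$ into $k$-cubes, and suppose that $h$ of them contain ends. Within one cube, each line in direction $\be_1$ contains at most one end of each kind. So the number of patches with a given $h$ is at most
$$
\bigl(L^d(k+1)^{2k^{d-1}}\bigr)^h=\exp\bigl((d\delta\ln r+o(1))hk^d\bigr).
$$
If $x$ is an end, then some $u\notin V(P)$ lies at distance 1 from $x+Q$. At least $(k/3)^d$ points of $x+Q$ are within distance $\lfloor k/2\rfloor-1$ of $u$. None of them lies in $P+\mathbf{c}$, where $\mathbf{c}=(\lfloor k/2\rfloor,\ldots,\lfloor k/2\rfloor)$, as otherwise $u\in V(P)$. Take one end in each of the $h$ cubes. Every point of $V(P)\setminus(P+\mathbf{c})$ is then counted at most $2^d$ times, so
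$$
h(k/3)^d\leq2^d(|V(P)|-|P|)\leq3\cdot2^d\,\ex(P).
$$
For small $\delta$, these patches therefore contribute at most $\sum_{h\geq1}\exp(-6^{-d-1}\eta hk^d)=o(1)$.
\end{proof}

A {\it cover} is a sequence $\cP=(P_1,\ldots,P_t)$ of patches with union $\Omega$ in which every $P_i$ contains the lexicographically first point of $\Omega\setminus(P_1\cup\ldots\cup P_{i-1})$. Let $J(\cP)$ be the set of all $x$ such that $\{x\}$ occurs in $\cP$, and let $\ex(\cP)=\sum_i\ex(P_i)$. Give weight $e^{-\eta}$ to single points and weight $e^{-\eta\,\ex(P)}$ to all other patches. By Claim~\ref{cl:patches}, at each step of building a cover the possible next patches have total weight at most 1. Hence
\begin{equation}\label{eq:kraft}
\sum_{\cP}e^{-\eta(|J(\cP)|+\ex(\cP))}\leq1.
\end{equation}

\subsubsection{Building a window from pieces}

Let $\ell=\lfloor k/(10d)\rfloor$ and $Q'=\{\ell,\ldots,k-1-\ell\}^d$. A colouring $\omega$ of $V(\Omega)$ is {\it plain} if its $\ell$-cubes are coloured in pairwise different ways. Its cards are denoted by $\omega_x$, $x\in\Omega$. For plain $\omega$ and any colouring $C$,
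\begin{equation}\label{eq:sep}
C_y=\omega_x,\quad C_{y'}=\omega_{x'},\quad y-x\neq y'-x'\quad\Longrightarrow\quad(y+Q')\cap(y'+Q)=\varnothing .
\end{equation}
Indeed, otherwise $y+Q$ and $y'+Q$ share an $\ell$-cube, whose colouring then occurs twice in $\omega$.

For $\bs\in\mathbb{Z}^d$, let
$$
A_\bs=\{x\in\Omega:\ x+\bs\in\Lambda,\ C_{x+\bs}=\omega_x\}.
$$
This set is either empty or a patch. For a cover $\cP=(P_1,\ldots,P_t)$, let $Y_C(\omega,\cP)$ be the number of sequences $(\bs_1,\ldots,\bs_t)$ such that $A_{\bs_i}=P_i$ for all $i$.

\begin{claim}\label{cl:host}
Whp, for every plain $\omega$ and every cover $\cP$,
$$
Y_C(\omega,\cP)\leq Nr^{|V(\Omega)|-|\Omega|}\exp\bigl((\mu-3\gamma)|J(\cP)|-\ex(\cP)/3\bigr).
$$
\end{claim}

\begin{proof}
For a finite set $S$, the function $j\mapsto|S+\{0,\ldots,j\}\be_i|$ is concave. Enlarging $Q'$ to $Q$ one coordinate at a time, we deduce that every patch $P$ satisfies
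\begin{equation}\label{eq:shrink}
|V(P)|-|P+Q'|\leq\frac{2d\ell}{k-1}\bigl(|V(P)|-|P|\bigr)\leq\frac{\ex(P)+k^d}{4}.
\end{equation}

Fix $\omega$ and $\cP$, and consider a sequence $(\bs_i)$ that is counted with positive probability. The event that it is counted prescribes $C$ on the union of the {\it images} $V(P_i)+\bs_i$. The patches $P_i$ are distinct, and hence so are the $\bs_i$. By~\eqref{eq:sep}, the $i$th image contains at least $|P_i+Q'|$ vertices outside the earlier images. Given $\bs_1,\ldots,\bs_{i-1}$, there are at most $N$ choices of $\bs_i$. For at most $|\Omega||V(\Omega)|^2\leq N^{1/2+o(1)}$ of them does the $i$th image meet an earlier one. Using~\eqref{eq:shrink} and then~\eqref{eq:gamma}, we get
\begin{align*}
\E Y_C(\omega,\cP)&\leq\prod_i\Bigl(Nr^{-|V(P_i)|}+N^{1/2+o(1)}r^{-|P_i+Q'|}\Bigr)\\
&\leq\prod_i(1+o(1))\frac{rN}{M}\,r^{-|P_i|-3\ex(P_i)/4}
\leq r^{-|\Omega|}\prod_ie^{\mu-4\gamma}r^{-3\ex(P_i)/4}.
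\end{align*}
Patches with at least two points have excess at least $k^{d-1}/2$, and $\frac34\ln r-\frac13>\frac16>\eta$. Therefore,
$$
\E Y_C(\omega,\cP)\,e^{-(\mu-3\gamma)|J(\cP)|+\ex(\cP)/3}\leq r^{-|\Omega|}e^{-\eta(|J(\cP)|+\ex(\cP))}.
$$
Sum over $\cP$ using~\eqref{eq:kraft}, sum over the at most $r^{|V(\Omega)|}$ choices of $\omega$, and apply Markov's inequality.
\end{proof}

\subsubsection{Multiplicities in a true window}

A {\it window} is a translate $z+\Omega\subset\Lambda$. Call it {\it good} for $C$ if the colouring $\omega(v)=C(z+v)$ of $V(\Omega)$ is plain and, for every cover $\cP$,
\begin{equation}\label{eq:good}
\sum_{x\in J(\cP)}\ln X(\omega_x)\geq(\mu-\gamma)|J(\cP)|-\ex(\cP)/4-\ln N .
\end{equation}

\begin{claim}\label{cl:good}
There is $c_1>0$ such that every window is good with probability at least $1-N^{-c_1}$.
\end{claim}

\begin{proof}
By~\eqref{eq:copy}, $\omega$ fails to be plain with probability at most $(2L)^{2d}r^{-\ell^d}=N^{2d\delta-(10d)^{-d}+o(1)}$, and the exponent is negative for small $\delta$. Condition on a plain $\omega$.

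Let $x\in\Omega$, and let $y\in\Lambda$ be at distance more than $3k$ from the window. Let $I_{x,y}$ be the indicator of the following event: $C_y=\omega_x$, and there is no $w$ with $0<|w|<k$, $x+w\in\Omega$, $y+w\in\Lambda$ and $C_{y+w}=\omega_{x+w}$. This event involves only vertices that have not been exposed. Each equality $C_{y+w}=\omega_{x+w}$ prescribes at least $k^{d-1}$ colours outside $y+Q$, so $\E I_{x,y}=(1-o(1))/M$ uniformly.

The variable $I_{x,y}$ is independent of the family of all $I_{x',y'}$ with $|y-y'|>3k$. For $(x,y)\neq(x',y')$ we have
$$
\E I_{x,y}I_{x',y'}\leq M^{-1}r^{-|Q'|}\leq M^{-9/5}.
$$
If $y-x\neq y'-x'$, this follows from~\eqref{eq:sep}. If $y-x=y'-x'$, then either the two cards are disjoint or the product vanishes. Thus $\Delta\leq2L^{2d}N(7k)^dM^{-9/5}\leq N^{-1/3}$ in the Chen--Stein bound.

Consequently, outside an event of probability $O(N^{-1/3})$, the sums $\sum_yI_{x,y}$, $x\in\Omega$, can be coupled to equal independent Poisson variables $Z_x$ whose means tend to $\lambda_*$ uniformly. Counting also the position $z+x$, we then have $X(\omega_x)\geq1+Z_x$. By~\eqref{eq:theta}, $\E(1+Z_x)^{-\theta}\leq e^{-\theta(\mu-2\gamma/3)}$. By Markov's inequality, the probability that $\sum_{x\in J(\cP)}\ln(1+Z_x)$ is smaller than the right-hand side of~\eqref{eq:good} is at most
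$$
N^{-\theta}e^{-\theta\gamma|J(\cP)|/3-\theta\,\ex(\cP)/4}\leq N^{-\theta}e^{-\eta(|J(\cP)|+\ex(\cP))}.
$$
By~\eqref{eq:kraft}, the sum over all covers is at most $N^{-\theta}$.
\end{proof}

\subsubsection{Most positions are regular}

Fix a family of disjoint windows that covers all but $O(Ln^{d-1})$ positions. Let $\cT_1$ consist of the colourings that satisfy the conclusion of Claim~\ref{cl:host} and for which all but an $N^{-c_1/2}$-fraction of these windows are good. By Claim~\ref{cl:good} and Markov's inequality, whp $C\in\cT_1$.

Let $C,C'\in\cT_1$ have the same deck. Take a window $z+\Omega$ that is good for $C$, let $\omega$ be its colouring, and define the sets $A_\bs$ with respect to $C'$. Build a cover $\cP=(P_1,\ldots,P_t)$ as follows. If the first uncovered point $x$ lies in some $A_\bs$ with $|A_\bs|\geq2$, take such a set as the next patch. Otherwise take $\{x\}$; in this case exactly $X(\omega_x)$ vectors $\bs$ satisfy $A_\bs=\{x\}$. Hence
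$$
Y_{C'}(\omega,\cP)\geq\prod_{x\in J(\cP)}X(\omega_x).
$$
Comparing Claim~\ref{cl:host} for $C'$ with~\eqref{eq:good}, we obtain
$$
2\gamma|J(\cP)|+\ex(\cP)/12\leq(|V(\Omega)|-|\Omega|)\ln r+2\ln N=O(kL^{d-1}).
$$
Since $t\leq|J(\cP)|+\ex(\cP)$, it follows that $\sum_i(|V(P_i)|-|P_i|)\leq k^{O(1)}L^{d-1}$.

For every unit vector $\be$, at most $|V(P_i)|-|P_i|$ points $x\in P_i$ have $x+\be\notin P_i$. So, for all but $k^{O(1)}L^{d-1}$ points $x\in\Omega$, the ball of radius $R$ around $x$ lies in a single patch of $\cP$. That patch is one of the sets $A_\bs$, so the position $z+x$ is regular. In total, the number of irregular positions is at most
$$
k^{O(1)}N/L+N^{1-c_1/2}+O(Ln^{d-1})\leq N^{1-c}
$$
for a constant $c>0$. The lemma is proved.

\subsection{Upper bound}\label{sc:upper}

For $k\geq k_{\mathrm{th}}+1$, the second part of Theorem~\ref{th:grids} is contained in the result of~\cite{DPZ} quoted in the introduction. So we assume that $k<k_{\mathrm{th}}+1$, and take $c$ and $\cT_1$ from Lemma~\ref{lm:approx}. Again $N=M^{1+o(1)}$.

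\subsubsection{Repeated subgrids are sparse}

For a position $y$, let $j(y)$ be the number of coordinates $i$ such that $30R<y_i\leq n-k+1-30R$, and put $\nu(y)=\min\{3,2^{j(y)}\}$. Let $\cT_2$ be the set of colourings with the following two properties.
\begin{itemize}
\item[P1] No two distinct translates of a box with sides $k-1,4k,k,\ldots,k$ (in any order) are equally coloured. In particular, the same holds for $4k$-cubes.
\item[P2] There is no set $F\subset\Lambda$ with $1\leq|F|\leq N^{1-c}$ that admits $\sum_{y\in F}\nu(y)$ pairwise disjoint $(k-1)$-cubes, each coloured in the same way as some other $(k-1)$-cube (its {\it twin}), with all these cubes and twins within distance $100R$ of $F$.
\end{itemize}

\begin{claim}
Whp $C\in\cT_2$.
\end{claim}

\begin{proof}
By~\eqref{eq:copy}, P1 fails with probability at most $d^2n^{2d}r^{-4(k-1)k^{d-1}}=o(1)$.

For P2, fix $m=|F|$ and the numbers $m_j$ of points $y\in F$ with $j(y)=j$. There are at most $n^jk^{O(1)}$ positions with $j(y)=j$. Since $\prod_j(m/m_j)^{m_j}\leq(d+1)^m$ and $n^j/m\leq(n^d/m)^{j/d}$, the number of choices of $F$ is at most
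$$
\prod_{j}\bigl(n^jk^{O(1)}/m_j\bigr)^{m_j}\leq k^{O(m)}(n^d/m)^{\sum_jjm_j/d}.
$$
Let $h=\lceil\frac12\sum_{y\in F}\nu(y)\rceil$, so that $m/2\leq h\leq2m$. For some $h$ of the cubes, the translations to their twins have the same lexicographic sign. These cubes can be chosen in $\binom{mk^{O(1)}}{h}=k^{O(m)}$ ways, and their twins in $(mk^{O(1)})^h$ ways. By~\eqref{eq:copy}, the colours agree with probability $r^{-h(k-1)^d}=n^{-dh+o(m)}$.

As $d\geq2$, we have $\frac12\min\{3,2^j\}-\frac jd\geq\frac12$ for every $0\leq j\leq d$. So the probability of a violation with the given numbers $m_j$ is at most
$$
n^{o(m)}(n^d/m)^{\sum_jjm_j/d-h}\leq n^{o(m)}(n^d/m)^{-m/2}\leq N^{-cm/2+o(m)}.
$$
The sum over $m\geq1$ and the at most $(m+1)^{d+1}$ choices of $(m_j)$ is $o(1)$.
\end{proof}

\subsubsection{Irregular positions create repeats}

Let $C,C'\in\cT_1\cap\cT_2$ have the same deck, and let $U$ be the set of irregular positions. By P1, distinct positions of one colouring have distinct views, even if the radius $R$ is replaced by $R-1$. So every regular $y$ has a unique position $\pi(y)$ with the same view in $C'$, and $\pi$ is injective. Since the decks are equal, $\pi$ extends to a bijection of $\Lambda$ with $C'_{\pi(y)}=C_y$ for all $y$.

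Below, $\be$ is any of the $2d$ unit vectors. If $y$ is regular, then $y+\be\in\Lambda$ if and only if $\pi(y)+\be\in\Lambda$. Comparing views of radius $R-1$, we also see that
\begin{equation}\label{eq:adj}
\pi(y+\be)=\pi(y)+\be\quad\text{whenever $y$ and $y+\be$ are regular.}
\end{equation}

Call a $(k-1)$-cube {\it linked} if it has a twin in $C$ inside $y'+Q$ for some position $y'$ within distance 1 of $U$. Call a position $y$ a {\it jump} if, for some $\be$, we have $\pi(y)+\be\in\Lambda$ and $y':=\pi^{-1}(\pi(y)+\be)\neq y+\be$.

If $y$ is a jump, then $y+Q$ contains a linked cube. Indeed, the cards of $C'$ at $\pi(y)$ and $\pi(y)+\be$ overlap. So $C$ is the same on $(y+Q)\cap(y+\be+Q)$ and on its translate by $y'-y-\be\neq0$, which lies in $y'+Q$. Moreover, if $y'\notin U$, then $y'-\be\in\Lambda$, and $y'-\be\in U$ by~\eqref{eq:adj}.

\begin{claim}\label{cl:jump}
Every $y\in U$ is within distance $2R$ of a jump.
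\end{claim}

\begin{proof}
Suppose not. Then, for all positions $z$ with $|z-y|\leq2R$ and all $\be$,
\begin{equation}\label{eq:lift}
\pi(z)+\be\in\Lambda\quad\Longrightarrow\quad z+\be\in\Lambda\ \text{ and }\ \pi(z+\be)=\pi(z)+\be .
\end{equation}
We show that, for positions $z$ with $|z-y|\leq R$, also $z+\be\in\Lambda$ implies $\pi(z)+\be\in\Lambda$. By induction along lattice paths, these two implications show that $y$ and $\pi(y)$ have the same view, which contradicts $y\in U$.

So assume that $z+\be\in\Lambda$ but $\pi(z)+\be\notin\Lambda$. As $d\geq2$, there is a unit vector $\mathbf{f}\perp\be$ with $\pi(z)+8k\mathbf{f}\in\Lambda$. By~\eqref{eq:lift}, $z_1=z+4k\mathbf{f}$ is a position and $\pi(z_1)=\pi(z)+4k\mathbf{f}$. Then $z_2=z_1+\be$ is a position as well, and $\pi(z_2)\neq\pi(z_1)+\be$ because $\pi(z_1)+\be\notin\Lambda$. Choose $\mathbf{g}\in\{\mathbf{f},-\mathbf{f}\}$ with $\pi(z_2)+4k\mathbf{g}\in\Lambda$. By~\eqref{eq:lift}, $\pi(z_i+j\mathbf{g})=\pi(z_i)+j\mathbf{g}$ for $i=1,2$ and $0\leq j\leq4k$. These two rows of cards overlap in a box with sides $k-1,5k,k,\ldots,k$. Its colouring appears in $C'$ under the two different shifts $\pi(z_i)-z_i$, contrary to P1.
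\end{proof}

\begin{claim}\label{cl:linked}
For every $y\in U$, there are $\nu(y)$ pairwise disjoint linked cubes within distance $30R$ of $y$.
\end{claim}

\begin{proof}
Consider the spheres $S_t=\{z\in\Lambda:|z-y|=t\}$ for $t=6R,12R,18R$. If all three meet $U$, then Claim~\ref{cl:jump} gives three jumps with disjoint cards, and we are done. Otherwise, fix $t$ such that all positions of $S_t$ are regular.

As $d\geq2$, the set $S_t$ is connected in the grid. By~\eqref{eq:adj}, there is $\bs$ such that $\pi(z)=z+\bs$ on $S_t$. In each coordinate, $S_t$ attains the extreme values of the box $\{z\in\Lambda:|z-y|\leq t\}$. Comparing the blanks in the views of these extreme positions, we find that, for $|z-y|\leq t+R$, we have $z\in\Lambda$ if and only if $z+\bs\in\Lambda$. Put
$$
B=\{z\in\Lambda:|z-y|\leq t+R\},\qquad W=\{v\in V(B):C(v)\neq C'(v+\bs)\}.
$$
The set $W$ is non-empty, since $y$ is irregular. Every $z\in B$ with $|z-y|\geq t$ is within distance $R$ of $S_t$, so $z+Q$ avoids $W$. Hence all points of $W$ are within distance $t+k$ of $y$.

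At least $2^{j(y)}$ vectors $\sigma\in\{-1,1\}^d$ satisfy $y+30R\sigma\in\Lambda$. For each of them, choose $v_\sigma\in W$ that maximises $\langle\sigma,v\rangle$. Write $\sigma S$ for the image of a set $S$ under coordinatewise multiplication by $\sigma$. The cube $v_\sigma+\sigma\{0,\ldots,4k\}^d$ lies in $V(B)$ and meets $W$ only in $v_\sigma$.

Define $z\in B$ by $z+Q=v_\sigma+\sigma Q$, and let $z'=\pi^{-1}(z+\bs)$. The card $C_{z'}=C'_{z+\bs}$ differs from $C_z$ exactly at the corner $v_\sigma$. So $z'\neq z$, and the cube $T_\sigma=v_\sigma+\sigma[k-1]^d$ has a twin in $z'+Q$. If $z'$ were regular, its view would be that of $z+\bs$ in $C'$. Then $C$ would be the same on $v_\sigma+\sigma[4k]^d$ and on its translate by $z'-z$, contrary to P1. Hence $z'\in U$, and $T_\sigma$ is linked.

Finally, if $u\in T_\sigma\cap T_{\sigma'}$ with $\sigma\neq\sigma'$, then
$$
\|u-v_\sigma\|_1=\langle\sigma,u-v_\sigma\rangle\leq\langle\sigma,u-v_{\sigma'}\rangle<\|u-v_{\sigma'}\|_1 .
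$$
By symmetry the opposite inequality holds too, which is impossible. So the cubes $T_\sigma$ are disjoint.
\end{proof}

\subsubsection{Uniqueness}

Suppose that $U\neq\varnothing$, and let $F$ be a maximal subset of $U$ with all pairwise distances greater than $60R$. By Lemma~\ref{lm:approx}, $|F|\leq N^{1-c}$. Claim~\ref{cl:linked} provides $\sum_{y\in F}\nu(y)$ pairwise disjoint linked cubes. By the maximality of $F$, their twins lie within distance $100R$ of $F$. This contradicts P2.

Thus $U=\varnothing$. By~\eqref{eq:adj}, $\pi$ is a translation of $\Lambda$ onto itself, so it is the identity and $C=C'$.

We have shown that the colourings in $\cT=\cT_1\cap\cT_2$ have pairwise different decks. A non-reconstructible colouring in $\cT$ therefore shares its deck with a colouring outside $\cT$, and distinct colourings have distinct partners. Hence the random colouring is not reconstructible with probability at most $2\,\mathbb{P}(C\notin\cT)=o(1)$. This completes the proof of Theorem~\ref{th:grids}.

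\section{Signed counts span: proof of Lemma~\ref{lm:span}}

We choose a family of graphs whose copies can cancel each other essentially only in equal pairs, and then apply the trace method. Say that two graphs on the same vertex set are {\it close} if their symmetric difference lies inside a set of 100 vertices. Put $m=\lceil n\ln^5n\rceil$.

\begin{claim}\label{cl:family}
There is a family $\mathcal{H}$ of $m$ graphs on $[s]$ with the following properties. In every $H\in\mathcal{H}$, any two vertices have at least 100 common neighbours. If $H,H'\in\mathcal{H}$ and $\sigma$ is a permutation of $[s]$ such that $\sigma(H)$ is close to $H'$, then $H=H'$ and $\sigma$ is the identity.
\end{claim}

\begin{proof}
A uniformly random graph $H$ on $[s]$ has the first property with probability $1-o(1)$. A permutation $\sigma$ that moves $j\geq2$ vertices moves at least $j(s-2)/2$ pairs. So $\sigma(H)\triangle H$ equals a given set with probability at most $2^{-j(s-2)/4}$. The probability that $H$ is close to $\sigma(H)$ for some non-identity $\sigma$ is therefore $O(s^{100})\sum_{j\geq2}s^j2^{-j(s-2)/4}=o(1)$.

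Choose graphs greedily among the $(1-o(1))2^{\binom s2}$ graphs that pass both tests. Each choice excludes $O(s^{100}s!)$ graphs. Since $s=s_0+1$, we have $2^{\binom s2}/s!\geq n2^{s-1}/s$. As $2^s=\exp(\Theta(\sqrt{\log n}))$, we can choose $m$ graphs.
\end{proof}

A {\it copy} is a subgraph $F$ of the complete graph on $[n]$ that is isomorphic to a member $H$ of $\mathcal{H}$, called its {\it type}. The type and the isomorphism are unique, and we call the image of the vertex 1 the {\it root} of $F$. There are $a=(n-1)(n-2)\cdots(n-s+1)\geq n^{s-1}/2$ copies with a given type and root. Distinct copies on the same vertex set are never close.

\begin{claim}\label{cl:even}
If $h$ distinct copies cover every edge an even number of times, then their union has at most $hs/2-16h$ vertices.
\end{claim}

\begin{proof}
Let $F$ be one of the copies, and let $T$ be the set of its vertices that lie in at least three copies. Suppose that $|T|<100$. Every vertex $w$ of $F-T$ lies in exactly one other copy $F_w$, which has the same edges at $w$ as $F$. If $w,w'$ are adjacent in $F-T$, then $F_w=F_{w'}$. As $F-T$ is connected, all the $F_w$ are one copy $F'$. Every vertex of $T$ has a neighbour in $F-T$, so it belongs to $F'$ as well. Thus $F$ and $F'$ have the same vertex set and differ only inside $T$, a contradiction.

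Let $p(w)\geq2$ be the number of copies containing a vertex $w$ of the union. We have shown that $\sum_{w:\,p(w)\geq3}p(w)\geq100h$, and so $\sum_w(p(w)-2)\geq100h/3$. Since $\sum_wp(w)=hs$, the claim follows.
\end{proof}

It suffices to prove that whp the matrix $\Gamma=\frac1{am}\sum_{H\in\mathcal{H}}f_Hf_H^{\top}$ is non-singular. Write $\chi(F)=\prod_{uv\in E(F)}\chi_{uv}$. The $(u,v)$-entry of $am(\Gamma-I)$ is the sum of $\chi(F)\chi(F')$ over all pairs of {\it distinct} copies of the same type with roots $u$ and $v$.

Let $q=\lceil\ln n\rceil$. Then $(am)^{2q}\,\E\,\mathrm{tr}(\Gamma-I)^{2q}$ is the number of sequences of copies $F_1,F_1',\ldots,F_{2q},F'_{2q}$ with the following properties: $F_i\neq F_i'$ have a common type $H_i$; their roots are $v_i$ and $v_{i+1}$, where $v_{2q+1}=v_1$; and every edge is covered an even number of times.

In such a sequence, match equal copies in pairs for as long as possible. This gives one of at most $(4q)^{4q}$ partial matchings of the $4q$ places. Fix it, and let $h$ be the number of unmatched places. We count the sequences in three steps.

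{\it Unmatched copies.} Claim~\ref{cl:even} applies to them. We list the vertices of their union and then choose, for each copy, a type and an embedding into this list. Since $m(hs)^s\leq n^2$, the number of choices is at most
$$
n^{hs/2-16h}\bigl(m(hs)^s\bigr)^h\leq a^{h/2}n^{-13h}.
$$

{\it Types and roots.} Regard the $4q$ places as the edges of a cycle with nodes $v_1,H_1,v_2,\ldots,H_{2q}$. Identify matched edges, gluing root node to root node and type node to type node. The result is connected and has at most $2q+h/2$ edges. So, if it has $b$ root nodes and $f$ type nodes, then $b+f\leq2q+h/2+1$. Since $F_i\neq F_i'$, a type node that is glued to no other one has both its places unmatched. There are at most $h/2$ such nodes, whence $f\leq q+h/4$. As $n\leq m\leq n^2$, the number of choices of all types and roots is at most
$$
n^bm^f\leq n^{2q+h/2+1}(m/n)^{q+h/4}\leq n^{q+1+h}m^q .
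$$

{\it Matched copies.} Given the types and roots, there are at most $a^{2q-h/2}$ choices.

Multiplying these bounds and summing over the matchings, we get
$$
\E\,\mathrm{tr}(\Gamma-I)^{2q}\leq n\bigl((4q)^4n/m\bigr)^q=o(1).
$$
If $\Gamma$ is singular, then $\mathrm{tr}(\Gamma-I)^{2q}\geq1$. Markov's inequality completes the proof.

\section{Proof of Theorem~\ref{th:colour}}

By double counting, the full $k$-deck determines the full $k'$-deck for every $k'\leq k$~\cite{Kelly}. So it is enough to treat the extreme value of $k$ in each part.

Let $g(k)=2^{\binom k2}/k!$, $t=1+\lceil\log_2r\rceil$ and $k=s_0-1-t$. Since $g(j+1)/g(j)=2^j/(j+1)$ and $g(s_0-1)<n$, we have
$$
r^kg(k)\leq r^kn(s_0/2^k)^t\leq n2^{-k}s_0^t=o\bigl(n/(k\ln n)\bigr).
$$
Almost all graphs are asymmetric, and there are $(1+o(1))g(k)$ unlabelled graphs on $k$ vertices~\cite{ER}. So there are at most $2r^kg(k)$ different cards, and at most $(n^k+1)^{2r^kg(k)}=e^{o(n)}$ decks. An asymmetric graph on $[n]$ has $r^n$ non-isomorphic colourings, and the first part follows.

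Now let $k=s=s_0+1$, and let $G$ satisfy the conclusion of Lemma~\ref{lm:span}. For a colouring $C$, a colour $i$ and a graph $H$ on $[s]$, the number $\sum_{v:\,C(v)=i}f_H(v)$ is a sum, over all $s$-sets of vertices, of an isomorphism invariant of the induced coloured subgraph. So it is determined by the deck. Thus, if $C'$ has the same deck as $C$, the difference of the indicator vectors of $C^{-1}(i)$ and $C'^{-1}(i)$ is orthogonal to every $f_H$. It must be zero, and so $C'=C$.

\section{Proof of Theorem~\ref{th:graph}}

Let $w_j(v)$ be the number of walks of length $j$ that start at $v$. Verbitsky and Zhukovskii~\cite[Theorem 1]{VZ} proved that whp the triples $(w_1(v),w_2(v),w_3(v))$, $v\in[n]$, are pairwise distinct in $G(n,1/2)$. Let $G$ have this property and satisfy the conclusion of Lemma~\ref{lm:span}, with $s=s_0+1$.

Let $\Phi$ be the matrix with columns $f_H$, let $A$ be the adjacency matrix of $G$, and let $W_j$ be the diagonal matrix with entries $w_j(v)$. Suppose that a graph $G'$ on $[n]$ has the same full $k$-deck, where $k\geq2s+2$. We mark the corresponding objects for $G'$ with primes.

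For $B\in\{I,A,W_1,W_2,W_3\}$, the number $f_H^{\top}Bf_{\tilde H}$ is a sum, over tuples of at most $2s+2$ vertices, of a function of the equalities and adjacencies within the tuple. So it is determined by the deck, and
$$
\Phi'^{\top}B'\Phi'=\Phi^{\top}B\Phi .
$$
The case $B=I$ gives an orthogonal $n\times n$ matrix $O$ with $\Phi'=O\Phi$. Since $\Phi$ has rank $n$, the other cases give $B'O=OB$. In particular, $O_{uv}\neq0$ implies $w_j'(u)=w_j(v)$ for $j=1,2,3$. Hence every row of $O$ has exactly one non-zero entry, and $O$ is a signed permutation matrix. Taking absolute values of the entries in $A'=OAO^{\top}$, we conclude that $G'\cong G$.

\section{Discussions}

The main question that we leave open is the constant in Theorem~\ref{th:grids}. We conjecture that the lower bound is the truth, that is, whp the colouring is reconstructible whenever $n^d\leq(\beta_r-\varepsilon)r^{k^d}$. The argument of Section~\ref{sc:upper} uses only $N=M^{1+o(1)}$ and the conclusion of Lemma~\ref{lm:approx}. So it would suffice to extend that lemma from $\alpha_r$ to $\beta_r$.

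Our proof of the lemma tests one window at a time, and ignores the fact that cards spent on one window are unavailable to the others. Heuristically, this depletion should replace $\varphi(\lambda)$ by its average $\psi(\lambda)$ over $[0,\lambda]$, but we were unable to make this rigorous. A gap of the same kind remains for random $n\times n$ jigsaws, where the critical number of jig shapes is known to lie between $(2/\sqrt e-o(1))n$ and $(2+o(1))n$; see~\cite{Mart,GGJ}. It would also be interesting to find a polynomial-time algorithm for $\lambda<\alpha_r$.

For graph reconstruction, the factor $\sqrt2$ in Theorem~\ref{th:graph} arises because we only count graphs glued from two halves, each of which must already give $n$ independent vectors. We expect the true threshold to be $(2+o(1))\sqrt{\log_2n}$. A proof would have to make use of the edges between the two halves.

\end{document}
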